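\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lambda_*}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{Design effects in network driven sampling;\\ exact rates and the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Respondent-driven sampling is commonly modeled as a Markov process indexed by a Galton-Watson referral tree, with offspring variable $\xi$ of mean $m>1$. Rohe found a critical threshold for the design effect at $m\lambda_2^2=1$, where $\lambda_2$ is the second eigenvalue of the transition matrix. That theorem determines the design effect up to a factor of $(\log n)^2$. It assumes a reversible chain, a stationary seed, and $\E\xi^4<\infty$.

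This paper removes the logarithmic slack, drops the first two assumptions, and replaces the third by a condition that is necessary and sufficient. Let $\ls$ be the largest modulus of an eigenvalue that is visible in the measured feature, and let $\alpha=\log_m\ls^{-2}$. For a reversible chain, the design effect on almost every tree is asymptotic to an explicit multiple of $1$, $\log n$, or $n^{1-\alpha}$ (below, at, or above the threshold) if and only if $\E\xi^p<\infty$. Here $p=2$ up to the threshold and $p=2/(2-\alpha)<2$ beyond it. For every offspring distribution with a finite mean, the upper growth exponent of the design effect is $2/\min(p,\gamma)-1$, where $\gamma=\sup\{q:\E\xi^q<\infty\}$. These results come from an asymptotic formula for the variance that uses only the size of each wave and the spread of its referral counts.
\end{abstract}

\section*{Introduction}

Respondent-driven sampling (RDS) reaches a hidden population by asking each participant to recruit a few contacts \citep{heckathorn}. Snowball sampling and web crawling proceed in the same way, without a cap on the number of referrals. Because contacts resemble one another, the resulting estimators can be far more variable than those built from independent draws \citep{goel}. The ratio of the two variances is the design effect, $DE$.

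\citet{rohe} traced this variability to the branching of the referral tree. Suppose that the tree is Galton-Watson with $m=\E\xi>1$ and $\E\xi^4<\infty$, that the chain is reversible and starts from stationarity, that $\lambda_2>0$, and that the feature is correlated with the second eigenvector. Theorem 3.1 of that paper says that, conditionally on the tree and up to factors of $(\log n)^2$, $DE$ is constant when $m\lambda_2^2\le1$ and is $n^{1+2\log_m\lambda_2}$ when $m\lambda_2^2>1$. This does not decide whether $DE$ is bounded on the favorable side of the threshold. It also leaves open how many moments are needed, and what happens without them. The present paper answers these questions for every offspring distribution with a finite mean and every ergodic chain on a finite population.

Later work on this model includes central limit theorems below the threshold on regular trees \citep{li}, seed-dependent limits above it \citep{yan}, estimators that avoid the slow rate \citep{roch}, and a law of large numbers on trees of general shape \citep{weibel}. The closest results are in the branching process literature. With finite offspring variance, the three regimes, including the polynomial corrections caused by Jordan blocks, appear in the fluctuation theorems of \citet{ksb}, \citet{asmussen77}, and \citet{kolesko}. A $p$th moment with $1<p<2$ governs the convergence rate of the Galton-Watson martingale \citep{asmussen76}. For branching Ornstein-Uhlenbeck particles with one particular stable-type offspring law, \citet{marks} found the analogue of the shifted threshold in Section \ref{sec:heavy}. These theorems describe the fluctuations of the process when the tree and the states are random together. The design effect is a different quantity: a variance, computed on the one tree that was observed. The contribution here is its almost sure behavior, with no regularity assumption on the tail of $\xi$.

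Section \ref{sec:prelim} sets up the model. Section \ref{sec:var} gives the variance formula, Theorem \ref{thm:var}. Section \ref{sec:critical} contains the sharp threshold, Theorem \ref{thm:critical}, and the limiting constants. Section \ref{sec:heavy} describes the design effect when the moment condition fails. Section \ref{sec:seed} treats arbitrary seeds and the Volz-Heckathorn estimator, and Section \ref{sec:discuss} lists what remains open. The proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The referral tree and the Markov process}

The referral tree $\T$ is a Galton-Watson tree with root $0$ and offspring variable $\xi$, where $1<m=\E\xi<\infty$. It is conditioned on survival, and ``a.s.''\ refers to this law. A node $v$ lies in wave $|v|$, has parent $v'$, and makes $\xi_v$ referrals. Wave $k$ has $Z_k$ nodes. The sample consists of waves $0,\dots,h$ and has size $n=n_h=Z_0+\dots+Z_h$. The number of descendants of $w$ in wave $k\ge|w|$ is $Z_k(w)$; a node counts as its own descendant.

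Let $P$ be an irreducible and aperiodic transition matrix on the population $\{1,\dots,N\}$, with stationary distribution $\pi$. It need not be reversible, so the social network may be directed. Given $\T$, the sampled individuals $(X_v)$ form the $(\T,P)$-walk of \citet{bp}: each $X_v$ is drawn from $P(X_{v'},\cdot)$, independently of the other transitions. Until Section \ref{sec:seed}, the seed $X_0$ has distribution $\pi$. Every variance below is conditional on $\T$.

\subsection{The estimator and its design effect}

Let $H$ be the space of functions on the population with $\pi$-mean zero, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\pi)$. The design effect of a non-constant feature $y$ is unchanged by centering and scaling, so take $y\in H$ with $\|y\|=1$. Define
\[
\hat\mu_h=\frac1n\sum_{|v|\le h}y(X_v),\qquad V_h=n^2\Var(\hat\mu_h),\qquad DE_h=\frac{V_h}{n}.
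\]
The inverse probability weighted estimator is the sample average of a transformed feature, so it is included. If $Py=0$, then the observations are uncorrelated and $DE_h=1$. \emph{Assume from now on that $Py\neq0$.}

The notation $a\lesssim b$ means that $a\le Cb$ for all large $h$. The constant may depend on $P$, $y$, and the infinite tree, but not on $h$ or on a wave index that is allowed to vary. The notation $a\asymp b$ means $a\lesssim b\lesssim a$; it hides no logarithms. The \textbf{$L\log L$ condition} is $\E\,\xi\log^+\xi<\infty$.

\subsection{The eigenvalues that are visible in $y$}

The minimal polynomial of $y$ is the monic polynomial $\chi$ of least degree with $\chi(P)y=0$. Let $\ls<1$ be the largest modulus of a root of $\chi$, and let $r$ be the largest multiplicity among the roots of that modulus. If $P$ is reversible, then $r=1$ and the roots are the eigenvalues whose eigenspaces are not orthogonal to $y$. Under the hypotheses of \citet{rohe}, $\ls=\lambda_2$. Define $\alpha=\log_m\ls^{-2}\in(0,\infty]$ and
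\begin{equation}\label{eq:p}
p=\begin{cases}2&\text{if } m\ls^2\le1,\\ 2/(2-\alpha)&\text{if } m\ls^2>1.\end{cases}
\end{equation}
In the second case, $1<p<2$ and $m^{1/p}=m\ls$.

\begin{definition}\label{def:regimes}
The model is \textbf{seed-dominated} if $m\ls^2>1$ and $\E\xi^p<\infty$. The feature is \textbf{resonant} if every root of the minimal polynomial of $Py$ has modulus $1/m$ and none of them equals $1/m$.
\end{definition}

For reversible $P$, resonance means that $Py$ is an eigenfunction with eigenvalue exactly $-1/m$.

\section{The variance from the wave summaries}\label{sec:var}

Summarize wave $k$ by the mean and the spread of its referral counts,
\[
m_k=\frac{Z_{k+1}}{Z_k},\qquad \eta_v=\xi_v-m_{|v|},\qquad D_k=\sum_{|v|=k}\eta_v^2 .
\]
For $\varphi,\psi\in H$, put $\cE(\varphi,\psi)=\langle\varphi,\psi\rangle-\langle P\varphi,P\psi\rangle$ and $\cE(\varphi)=\cE(\varphi,\varphi)\ge0$. For $0\le k\le h$, define
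\[
g_k=\sum_{i=0}^{h-k}\frac{Z_{k+i}}{Z_k}P^iy ,
\]
which depends on $h$ as well as $k$. It is the influence of an average node of wave $k$ on the sample total. Finally, let
\begin{equation}\label{eq:AB}
B_h=\|g_0\|^2+\sum_{k=1}^hZ_k\,\cE(g_k),\qquad A_h=B_h+\sum_{k=0}^{h-1}D_k\|Pg_{k+1}\|^2 .
\end{equation}
The first result isolates the cost of unequal recruitment. It holds on every tree that reaches wave $h$.

\begin{prop}\label{prop:exact}
With $L_k(\varphi)=\sum_{|v|=k}\eta_v\,\varphi(X_v)$,
\[
V_h=B_h+\Var\Big(\sum_{k=0}^{h-1}L_k(Pg_{k+1})\Big).
\]
\end{prop}

If the variables $\eta_v\varphi(X_v)$ were uncorrelated, then the right side would equal $A_h$. They are correlated, but the next theorem shows that this does not matter to first order, unless the first few waves carry the variance.

\begin{theorem}\label{thm:var}
Let $1<m<\infty$. Suppose that the $L\log L$ condition holds or that $y$ is not resonant. If the model is not seed-dominated, then
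\[
\frac{n^2\Var(\hat\mu_h)}{A_h}\longrightarrow1\quad\text{a.s.}
\]
If it is seed-dominated, then $n^2\Var(\hat\mu_h)\asymp A_h$ a.s.
\end{theorem}

For example, if $y$ is an eigenfunction with eigenvalue $\lambda$, then
\begin{equation}\label{eq:eigen}
A_h=s_0^2+\sum_{k=1}^h\big[(1-\lambda^2)Z_k+\lambda^2D_{k-1}\big]s_k^2,\qquad s_k=\sum_{i=0}^{h-k}\frac{Z_{k+i}}{Z_k}\lambda^i .
\end{equation}
When $m\ls>1$, the order of $A_h$ has a simpler description. Put
\[
R_k=\Big(\sum_{|v|=k}\xi_v^2\Big)^{1/2},\qquad x_k=\frac{R_k}{Z_{k+1}},
\]
so that $x_k^2$ is the probability that two independent uniform draws from wave $k+1$ have the same recruiter. Lemma \ref{lem:lower} shows that
\begin{equation}\label{eq:order}
\frac{A_h}{n^2}\asymp\sum_{k=0}^{h-1}x_k^2\,(h-k)^{2r-2}\ls^{2(h-k)} .
\end{equation}

The proof of Theorem \ref{thm:var} begins by conditioning on the unordered list of referral counts in each wave. What remains of the tree is an exchangeable genealogy in the sense of \citet{cannings}, and $A_h$ is now a constant. After each $L_k$ is scaled by its own $\sqrt{D_k}$, the errors in the covariances of the $L_k$ are square summable over all pairs of waves. This scaling is the reason that higher moments of $\xi$ never enter. Without the $L\log L$ condition, $D_k$ must first be smoothed over nearby waves. The smoothing is harmless unless the weights $Pg_k$ nearly vanish in some waves, and only a resonant feature allows that.

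\section{The sharp threshold for the design effect}\label{sec:critical}

Define the rate
\[
\Phi(n)=\begin{cases}1&\text{if } m\ls^2<1,\\ (\log n)^{2r-1}&\text{if } m\ls^2=1,\\ n^{1-\alpha}(\log n)^{2r-2}&\text{if } m\ls^2>1.\end{cases}
\]

\begin{theorem}\label{thm:critical}
Let $\xi$ be any offspring variable with $1<m<\infty$, let $P$ be irreducible and aperiodic, let $Py\ne0$, and define $p$ by \eqref{eq:p}.
\begin{enumerate}
\item[(i)] If $\E\xi^p<\infty$, then $DE_h\asymp\Phi(n)$ a.s.
\item[(ii)] If $\E\xi^p=\infty$, then $\limsup_hDE_h/\Phi(n)=\infty$ a.s. The $\limsup$ is a limit if $m\ls^2<1$ or if the $L\log L$ condition holds.
\end{enumerate}
In particular, the design effect is bounded if and only if $m\ls^2<1$ and $\E\xi^2<\infty$.
\end{theorem}

Part (i) contains Theorem 3.1 of \citet{rohe} and removes its logarithmic slack. Part (ii) shows that the moment condition cannot be weakened. The condition becomes milder as the bottleneck becomes stronger, since $p\downarrow1$ as $\ls\uparrow1$.

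Equation \eqref{eq:order} explains the value of $p$. Above the threshold, the rate $\ls^{2h}$ is correct when $\sum_kx_k^2\ls^{-2k}$ converges. That series is comparable to $\sum_v\xi_v^2m^{-2|v|/p}$. Wave $k$ has about $m^k$ nodes, so the series converges exactly when $\E\xi^p<\infty$.

In the reversible case, the constants can be computed. Let $f_\ell$ be an orthonormal eigenbasis of $H$ with eigenvalues $\lambda_\ell$, and let $c_\ell=\langle y,f_\ell\rangle^2$. Write $\sigma^2$ for the variance of $\xi$, and define
\[
\kappa(\lambda)=\frac{1+\lambda}{1-\lambda}\Big(1-\lambda^2+\frac{\lambda^2\sigma^2}{m}\Big),\qquad W_v=\lim_{k\to\infty}\frac{Z_k(v)}{m^{k-|v|}},\qquad W=W_0 .
\]

\begin{theorem}\label{thm:const}
Suppose that $P$ is reversible and $\E\xi^p<\infty$. The following limits hold a.s.
\begin{enumerate}
\item[(i)] If $m\ls^2<1$, then $\displaystyle DE_h\to\sum_{\ell:\,c_\ell>0}c_\ell\,\frac{\kappa(\lambda_\ell)}{1-m\lambda_\ell^2}$.
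\item[(ii)] If $m\ls^2=1$, then $\displaystyle \frac{DE_h}{\log_mn}\to\sum_{\ell:\,|\lambda_\ell|=\ls}c_\ell\,\kappa(\lambda_\ell)$.
\item[(iii)] If $m\ls^2>1$, then $DE_h/n^{1-\alpha}$ converges to the finite and positive limit
\[
\Big(\frac{mW}{m-1}\Big)^{\alpha}\bigg[1+(1-\ls^2)\sum_{v\ne0}\frac{(W_v/W)^2}{(m\ls)^{2|v|}}\bigg]\sum_{\ell:\,|\lambda_\ell|=\ls}c_\ell\Big(\frac{(m-1)\lambda_\ell}{m\lambda_\ell-1}\Big)^2 .
\]
\end{enumerate}
\end{theorem}

So the design effect diverges at the threshold itself. Below the threshold, its limit depends on the offspring distribution only through $m$ and $\sigma^2$. For instance, take $\xi\sim1+\mathrm{Binomial}(2,1/2)$ and an eigenfunction with $\lambda=0.6$. The limit is $73/7\approx10.4$, whereas a single Markov chain has limiting design effect $4$.

\section{Heavy-tailed referrals}\label{sec:heavy}

A participant with very many recruits passes the same signal $Py(X_v)$ to all of them. This is a second source of variance, and it does not require a bottleneck. Define the moment index $\gamma=\sup\{q:\E\xi^q<\infty\}\in[1,\infty]$.

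\begin{theorem}\label{thm:exponent}
For every offspring variable with $1<m<\infty$,
\[
\limsup_{h\to\infty}\frac{\log DE_h}{\log n}=\frac{2}{\min(p,\gamma)}-1=\max\Big\{0,\ 1-\alpha,\ \frac2\gamma-1\Big\}\quad\text{a.s.}
\]
The $\limsup$ is a limit if $\gamma\ge p$, or if $\log\pr(\xi>t)/\log t\to-\gamma$ as $t\to\infty$.
\end{theorem}

For $\gamma<2$, the threshold therefore moves from $\ls=m^{-1/2}$ to $\ls=m^{1/\gamma-1}$. Below the new threshold, the variance is carried by a few large recruiters in the last waves. With a regular tail, the design effect then has a random limit.

\begin{theorem}\label{thm:stable}
Suppose that $\pr(\xi>t)$ is regularly varying with index $-\gamma$, where $1<\gamma<2$, and that $\ls<m^{1/\gamma-1}$. Choose $b(\cdot)$ with $z\,\pr(\xi>b(z))\to1$, and put $y_j=\sum_{i=0}^jm^iP^iy$. Then
\[
\frac{n\,DE_h}{b(n)^2}\ \xrightarrow{\ d\ }\ \bigg((m-1)\sum_{j\ge0}\frac{\|Py_j\|^\gamma}{m^{j+2}}\bigg)^{2/\gamma}\Sigma ,
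\]
where $\Sigma$ is the positive stable variable with $\E e^{-t\Sigma}=\exp\{-\Gamma(1-\gamma/2)\,t^{\gamma/2}\}$.
\end{theorem}

\section{Arbitrary seeds and the Volz-Heckathorn estimator}\label{sec:seed}

Seeds are usually chosen by convenience. Write $\E_\nu$ for the expectation, conditional on $\T$, when $X_0$ has distribution $\nu$. Since $y$ is centered, $\E_\nu\hat\mu_h^2$ is the mean squared error.

\begin{prop}\label{prop:seed}
Almost surely, $n^2\E_\nu\hat\mu_h^2\asymp V_h$ for every $\nu$. If the model is not seed-dominated, then the ratio of the two sides tends to one.
\end{prop}

For the estimator of \citet{volz}, let $y$ be the original, uncentered feature and let $\mu_{true}$ be its population average. The function $\tilde y=(y-\mu_{true})/(N\pi)$ belongs to $H$, and
\[
\hat\mu_{VH}-\mu_{true}=\frac{n^{-1}\sum_{|v|\le h}\tilde y(X_v)}{n^{-1}\sum_{|v|\le h}1/(N\pi(X_v))}.
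\]
The denominator lies between two positive constants. So, provided $P\tilde y\neq0$, the rates in Theorems \ref{thm:critical} and \ref{thm:exponent} also hold for $n\,\E_\nu(\hat\mu_{VH}-\mu_{true})^2$, with $\ls$ and $r$ computed from $\tilde y$.

\section{Discussion}\label{sec:discuss}

When coupons cap the number of referrals, every moment condition holds, and Theorem \ref{thm:const} replaces bounds on the design effect by its limit. Proposition \ref{prop:exact} shows that, for given wave sizes, unequal recruitment can only increase the variance. Without a cap, Theorem \ref{thm:critical} shows that a well-mixed network is not enough for a bounded design effect. The number of referrals must also have a finite variance.

Theorems \ref{thm:critical} and \ref{thm:exponent} cover every offspring distribution with $1<m<\infty$. The finer Theorem \ref{thm:var} leaves out one case, a resonant feature together with $\E\,\xi\log^+\xi=\infty$, and this paper does not decide whether its conclusion holds there. All of the results concern complete waves and sampling with replacement from a fixed population. The threshold for sampling without replacement, which \citet{rohe} observed in simulations, is not addressed.

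\appendix

\section{Preliminaries to the proofs}

\subsection{The growth of the tree}

Three classical results are used.
\begin{itemize}
\item There are constants $z_k>0$ with $z_{k+1}/z_k\to m$ such that $Z_k/z_k$ has a limit in $(0,\infty)$, a.s.\ on survival \citep{seneta,heyde}.
\item Under the $L\log L$ condition, $Z_k/m^k\to W$ in $L^1$ under the unconditioned law, and $W>0$ a.s.\ on survival \citep{ksa}.
\item If $q>1$ and $\E\xi^q<\infty$, then $\E W^q<\infty$ \citep{bd}. By Doob's inequality, $W_v^*=\sup_kZ_k(v)/m^{k-|v|}$ then has a finite $q$th moment.
\end{itemize}
The first result implies that, a.s., $m_k\to m$, $\log_mn\sim h$, and $Z_{h-j}/n\to(m-1)m^{-j-1}$ for fixed $j$. It also implies that, for $0<\epsilon<m$,
\begin{equation}\label{eq:growth}
(m-\epsilon)^i\lesssim Z_{k+i}/Z_k\lesssim(m+\epsilon)^i\quad\text{uniformly in }k,i\ge0 .
\end{equation}
Because $Z_k/m^k$ is a nonnegative martingale, $Z_k\lesssim m^k$ always holds. Note also that $1/Z_k\le x_k^2\le1$, $x_0=1$, and
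\begin{equation}\label{eq:RD}
R_k^2=D_k+m_kZ_{k+1}\asymp D_k+Z_{k+1}.
\end{equation}

\begin{fact}\label{fact:lln}
For each $q>0$, the following hold a.s.
\begin{enumerate}
\item[(a)] $Z_k^{-1}\sum_{|v|=k}\xi_v^q\to\E\xi^q\in(0,\infty]$.
\item[(b)] If $\E\xi^q=\infty$, then $R_k\ge n_{k-1}^{1/q}$ for infinitely many $k$.
\item[(c)] Let $q<2$, and let $U_v\ge0$ be a fixed function of the subtree rooted at $v$, with $\E U_0^q<\infty$ under the unconditioned law. Then $\sum_vU_v^2m^{-2|v|/q}<\infty$.
\end{enumerate}
\end{fact}

\begin{proof}
Build the tree in breadth-first order from an i.i.d.\ sequence $\xi_{(1)},\xi_{(2)},\dots$. Wave $k$ uses positions $n_{k-1}+1,\dots,n_k$, and $Z_k/n_k\to1-1/m>0$. So (a) follows from the strong law, with truncation when the moment is infinite. If $\E\xi^q=\infty$, then $\xi_{(i)}>i^{1/q}$ infinitely often by Borel-Cantelli, which gives (b). For (c), summing two geometric series gives $\sum_km^k\min(1,u^2m^{-2k/q})\le Cu^q$ for $u\ge0$. Hence $\E\sum_v\min(1,U_v^2m^{-2|v|/q})<\infty$.
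\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}

The starting point is a standard martingale decomposition. Let $(\varphi_u)_{u\in\T}$ be a finitely supported family in $H$. Put $F_w=\sum_uP^{|u|-|w|}\varphi_u$, where the sum is over the descendants $u$ of $w$. Since $F_w=\varphi_w+\sum_{v:v'=w}PF_v$,
\begin{equation}\label{eq:mart}
\sum_u\varphi_u(X_u)=F_0(X_0)+\sum_{w\ne0}\big[F_w(X_w)-PF_w(X_{w'})\big].
\end{equation}
In breadth-first order, the bracketed terms are martingale differences. Therefore
\begin{equation}\label{eq:varF}
\Var\Big(\sum_u\varphi_u(X_u)\Big)=\|F_0\|^2+\sum_{w\ne0}\cE(F_w).
\end{equation}
Taking $\varphi_u=y\one\{|u|\le h\}$ gives
\begin{equation}\label{eq:G}
V_h=\|G_0\|^2+\sum_{0<|w|\le h}\cE(G_w),\qquad G_w=\sum_{k=|w|}^hZ_k(w)P^{k-|w|}y .
\end{equation}
The average of $G_w$ over wave $k$ is $g_k$, and $G_0=g_0$. So $V_h=B_h+\sum_{0<|w|\le h}\cE(G_w-g_{|w|})$. For $|w|=k<h$, subtract $g_k=y+m_kPg_{k+1}$ from $G_w=y+\sum_{v'=w}PG_v$ to get
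\[
G_w-g_k=\eta_wPg_{k+1}+\sum_{v:v'=w}P(G_v-g_{k+1}).
\]
In wave $h$, $G_w-g_h=0$. Thus $G_w-g_{|w|}$ is the function $F_w$ of the family $\varphi_u=\eta_uPg_{|u|+1}\one\{|u|<h\}$, and $F_0=0$ for this family. A second use of \eqref{eq:varF} finishes the proof. \qed

\subsection{The size of the weights}

Let $r_\lambda$ be the multiplicity of a root $\lambda$ of $\chi$. For complex polynomials $F$,
\begin{equation}\label{eq:norm}
\|F(P)y\|\asymp\sum_{\lambda:\chi(\lambda)=0}\ \sum_{s<r_\lambda}|F^{(s)}(\lambda)|,
\end{equation}
because both sides are norms on the finite-dimensional space $\mathbb{C}[z]/(\chi)$. In particular, $\|P^jy\|\asymp(j+1)^{r-1}\ls^j$ when $\ls>0$. Define $\bar g_k=\sum_{i\le h-k}(Z_{k+i}/Z_k)\|P^iy\|$, which is an upper bound for $\|g_k\|$.

\begin{lemma}\label{lem:weights}
The following hold a.s.
\begin{enumerate}
\item[(a)] For each $a>\max(1,m\ls)$, $\bar g_k\lesssim a^{h-k}$ uniformly in $0\le k\le h$.
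\item[(b)] If $m\ls>1$, then $\bar g_k\asymp\|g_k\|\asymp\|Pg_k\|\asymp(Z_h/Z_k)\|P^{h-k}y\|$ uniformly in $0\le k\le h$.
\item[(c)] If $y$ is not resonant, then there are $K_0,C_0<\infty$ with $\|Pg_{k+1}\|\le C_0\|Pg_k\|$ for all $K_0\le k<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:growth} and \eqref{eq:norm}. Put $j=h-k$ and write $g_k=F(P)y$, where
\[
F(z)=\sum_{i\le j}\frac{Z_{k+i}}{Z_k}z^i=\frac{Z_h}{Z_k}\sum_{i\le j}\frac{Z_{h-i}}{Z_h}z^{j-i}.
\]
For a fixed complex $\lambda$, \eqref{eq:growth} and dominated convergence give, uniformly in $j$,
\begin{align}
F(\lambda)&=\sum_{i\le j}(m\lambda)^i+o(1)&&\text{as }k\to\infty,\text{ if }|m\lambda|<1,\label{eq:small}\\
F(\lambda)&=\frac{Z_h}{Z_k}\lambda^j\Big[\sum_{i\le j}(m\lambda)^{-i}+o(1)\Big]&&\text{as }h\to\infty,\text{ if }|m\lambda|>1.\label{eq:large}
\end{align}
Both geometric sums stay away from zero, since $|\sum_{i\le j}t^i|\ge(1-|t|)/2$ for $|t|<1$.

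For (b), the second form of $F$ and \eqref{eq:growth} give $\bar g_k\lesssim(Z_h/Z_k)\|P^jy\|$. Take a root $\lambda$ with $|\lambda|=\ls$ and $r_\lambda=r$. Differentiating the second form of $F$ and using dominated convergence again,
\[
F^{(r-1)}(\lambda)=\frac{Z_h}{Z_k}\,j^{r-1}\lambda^{j-r+1}\Big[\frac{1}{1-1/(m\lambda)}+o(1)\Big]\quad\text{as }j\to\infty .
\]
Since $\lambda\ne0$, \eqref{eq:norm} applied to $zF(z)$ gives $\|Pg_k\|\gtrsim|F(\lambda)|+|F^{(r-1)}(\lambda)|$. Use \eqref{eq:large} for bounded $j$ and the last display for large $j$. This yields $\|Pg_k\|\gtrsim(Z_h/Z_k)\|P^jy\|$, and $\|Pg_k\|\le\|g_k\|\le\bar g_k$ completes (b).

For (c), the minimal polynomial of $Py$ has a root $\lambda$ with $\lambda=1/m$ or $|m\lambda|\ne1$. By \eqref{eq:norm} for $Py$, $\|Pg_k\|\gtrsim|F(\lambda)|$. If $\lambda=1/m$, then $F(\lambda)\ge1$. Otherwise, \eqref{eq:small} or \eqref{eq:large} bounds $|F(\lambda)|$ from below for large $k$. So $\|Pg_k\|\ge c>0$ for $K_0\le k\le h$. Now split $H=\ker P^N\oplus P^NH$. The component of $g_{k+1}$ in the first summand is bounded, because only the terms $i<N$ contribute to it. On the second summand, $P$ is invertible. Since $P^2g_{k+1}=(Pg_k-Py)/m_k$,
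\[
\|Pg_{k+1}\|\le\|g_{k+1}\|\le C(1+\|P^2g_{k+1}\|)\le C'(1+\|Pg_k\|)\le C_0\|Pg_k\|.\qedhere
\]
\end{proof}

\subsection{Lower bounds and the order of $A_h$}

\begin{lemma}\label{lem:lower}
Almost surely,
(a) $V_h\ge B_h\gtrsim n$;
(b) $V_h\gtrsim R_{h-1}^2$;
(c) $B_h\asymp\sum_{k\le h}Z_k\|g_k\|^2$; and
(d) if $m\ls>1$, then \eqref{eq:order} holds.
\end{lemma}

\begin{proof}
Recall that $\cE(\cdot)^{1/2}$ is a seminorm, and note that $\sum_{i\ge0}\cE(P^i\varphi)=\|\varphi\|^2$ for $\varphi\in H$.

(a) Let $i\ge0$ be the least index with $\cE(P^iy)>0$. Then $B_h\ge Z_{h-i}\cE(g_{h-i})=Z_h^2\,\cE(P^iy)/Z_{h-i}\gtrsim n$.

(b) Since $Py\neq0$, there is a least $i\ge1$ with $\cE(P^iy)>0$. For $|w|=h-i$, $\cE(G_w)=\cE\big(y+Z_h(w)P^iy\big)$, so $Z_h(w)^2\le C(\cE(G_w)+1)$. Each $Z_h(w)$ is a sum of referral counts from wave $h-1$. Hence $R_{h-1}^2\le\sum_{|w|=h-i}Z_h(w)^2\lesssim V_h+n\lesssim V_h$.

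(c) The upper bound on $B_h$ is immediate. Since $Z_kPg_k=Z_{k-1}(g_{k-1}-y)$,
\begin{equation}\label{eq:rec}
Z_k^2\|g_k\|^2=Z_k^2\,\cE(g_k)+Z_{k-1}^2\|g_{k-1}-y\|^2 .
\end{equation}
Put $t_k=Z_k\|g_k\|^2$ and use $\|g-y\|^2\le\sqrt m\,\|g\|^2+C$. This gives
\[
t_k\le Z_k\cE(g_k)+\frac{\sqrt m}{m_{k-1}}\,t_{k-1}+C'Z_{k-1}.
\]
The coefficient of $t_{k-1}$ converges to $m^{-1/2}<1$. Iterating and summing, $\sum_kt_k\lesssim B_h+n\lesssim B_h$.

(d) By (c), \eqref{eq:RD}, and Lemma \ref{lem:weights}(b),
\[
A_h\asymp\|g_0\|^2+\sum_{k<h}R_k^2\|g_{k+1}\|^2\asymp Z_h^2\|P^hy\|^2+Z_h^2\sum_{k<h}x_k^2\|P^{h-k-1}y\|^2 .
\]
The first term is comparable to the $k=0$ term of the sum, and $Z_h\asymp n$.
\end{proof}

\section{Proof of Theorem \ref{thm:var}}

Subsection \ref{sec:share} shows that the $x_k$ are small in a summable sense. Subsection \ref{sec:orth} uses this to show that the $L_k$ are nearly orthogonal. Subsection \ref{sec:early} handles the early waves and completes the proof.

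\subsection{Shared recruiters are rare}\label{sec:share}

\begin{lemma}\label{lem:x}
The following hold a.s.
\begin{enumerate}
\item[(a)] $\sum_kx_k^2<\infty$.
\item[(b)] Under the $L\log L$ condition, $\sum_kx_k<\infty$.
\item[(c)] For $0<\rho<1$ and $0<\delta\le1/2$, $\sum_{k<l}\rho^{l-k}x_k^{1-\delta}x_l^\delta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build the tree from an i.i.d.\ array, in which the $i$th node of wave $k$ makes $\xi_{k,i}$ referrals. For an integer $M$, put $M_k=\lceil Mz_k\rceil$ and
\[
U_k=M_k^{-1}\Big(\sum_{i\le M_k}\xi_{k,i}^2\Big)^{1/2}.
\]
A.s.\ on survival, some $M$ satisfies $Z_k\le M_k\lesssim Z_{k+1}$ for all $k$, and then $x_k\lesssim U_k$. So it is enough to fix $M$ and prove the claims for the independent variables $U_k$, under the unconditioned law. Since $x_k\le1$, finitely many $k$ may be dropped. Assume therefore that $M_{k+1}\ge aM_k$ for some $a>1$.

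(a) $\sum_k\E\min(1,U_k^2)\le\E\sum_kM_k\min(1,\xi^2/M_k^2)\le C\,\E\xi<\infty$.

(b) Separate the counts above and below $\sqrt{M_k}$. By Jensen's inequality,
\[
\E U_k\le\E\big[\xi\one\{\xi>\sqrt{M_k}\}\big]+\sqrt m\,M_k^{-1/4},
\]
which is summable under the $L\log L$ condition.

(c) Put $q=1-\delta$ and $t_k=(\E U_k^q)^{1/q}$. For $k<l$, independence and $\delta\le q$ give $\E[U_k^{1-\delta}U_l^\delta]\le t_k^{1-\delta}t_l^\delta\le t_k+t_l$. It remains to show that $\sum_kt_k<\infty$.

Write $\xi_{k,i}=Q(\omega_{k,i})$, where the $\omega_{k,i}$ are independent uniform variables and $Q$ is nonincreasing on $(0,1)$. Set $Q=0$ on $[1,\infty)$. Let $\omega_{(1)}\le\dots\le\omega_{(M_k)}$ be the order statistics in row $k$, and let $\Lambda_k=\max_ii/(M_k\omega_{(i)})$. A theorem of \citet{daniels} states that $\pr(\Lambda_k>t)=1/t$ for $t\ge1$, whatever the value of $M_k$. Let $\Lambda$ have this law. We have $Q(\omega_{(i)})\le Q(i/(M_k\Lambda_k))$. Grouping the indices into blocks $2^s\le i<2^{s+1}$ gives $U_k\le\Psi_k(\Lambda_k)$, where
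\[
\Psi_k(t)=\frac1{M_k}\sum_{s\ge0}2^{s/2}Q(u_{k,s})=t\sum_{s\ge0}2^{-s/2}u_{k,s}Q(u_{k,s}),\qquad u_{k,s}=\frac{2^s}{tM_k}.
\]
Because $u_{k+1,s}\le u_{k,s}/a$ and $Q$ is nonincreasing,
\[
\sum_ku_{k,s}Q(u_{k,s})\le\frac{a}{a-1}\int_0^1Q=\frac{am}{a-1}.
\]
So $\sum_k\Psi_k(t)\le Ct$. Minkowski's inequality in $\ell^{1/q}$ now gives
\[
\Big(\sum_kt_k\Big)^q\le\Big(\sum_k\big(\E\Psi_k(\Lambda)^q\big)^{1/q}\Big)^q\le\E\Big(\sum_k\Psi_k(\Lambda)\Big)^q\le C^q\,\E\Lambda^q<\infty.\qedhere
\]
\end{proof}

\subsection{The waves are nearly orthogonal}\label{sec:orth}

\begin{lemma}\label{lem:perm}
Let $\eta_1,\dots,\eta_Z$ be a uniformly random arrangement of $Z$ real numbers with sum $0$ and sum of squares $D$. Fix a partition of the indices into blocks $I$, and write $\eta(I)=\sum_{i\in I}\eta_i$. Let $q$ be the fraction of ordered pairs of distinct indices that share a block, with $q=0$ if $Z=1$. Then, for any constants $a_i$,
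\[
\text{(a) }\ \E\Big(\sum_ia_i\eta_i\Big)^2\le\frac{2D}{Z}\sum_ia_i^2,\qquad
\text{(b) }\ \E\Big(\sum_I\eta(I)^2-D\Big)^2\le9qD^2,\qquad
\text{(c) }\ \E\sum_I\eta(I)^3\le6D^{3/2}.
\]
\end{lemma}

\begin{proof}
Assume $Z\ge2$. Put $T_s=\sum_i\eta_i^s$, so that $|T_3|\le D^{3/2}$ and $0\le T_4\le D^2$. Summing over distinct indices,
\begin{align*}
&\textstyle\sum\eta_i\eta_j=-D,&&\textstyle\sum\eta_i^2\eta_j=-T_3,&&\textstyle\sum\eta_i\eta_j\eta_k=2T_3,\\
&\textstyle\sum\eta_i^2\eta_j^2=D^2-T_4,&&\textstyle\sum\eta_i^2\eta_j\eta_k=2T_4-D^2,&&\textstyle\sum\eta_i\eta_j\eta_k\eta_l=3D^2-6T_4 .
\end{align*}
The expectation of a monomial in $s$ distinct indices is the corresponding sum divided by $(Z)_s=Z(Z-1)\cdots(Z-s+1)$.

The left side of (a) equals $\frac{D}{Z-1}\sum_i(a_i-\bar a)^2$, where $\bar a$ is the mean of the $a_i$. In (b), $\sum_I\eta(I)^2-D$ is the sum of $\eta_i\eta_j$ over $q(Z)_2$ ordered pairs. Its square has at most $2q(Z)_2$, $4q(Z)_3$, and $q(Z)_4$ terms with two, three, and four distinct indices. These contribute at most $(2+4+3)qD^2$. In (c), there are at most $Z$, $3(Z)_2$, and $(Z)_3$ terms with one, two, and three distinct indices. These contribute at most $(1+3+2)|T_3|$.
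\end{proof}

Let $\cD$ be the $\sigma$-field generated by the multisets $\{\xi_v:|v|=k\}$, $k\ge0$. It determines survival and every $Z_k$, $D_k$, and $x_k$. Permuting the referral counts within a wave changes neither $\cD$ nor the law of the tree. So, given $\cD$, the counts in the different waves are independent uniform arrangements of their multisets. Let $\cH_k$ be generated by $\cD$ and the counts in waves $0,\dots,k-1$. It determines the ancestry of wave $k$, and Lemma \ref{lem:perm} applies to $(\eta_v)_{|v|=k}$ conditionally on $\cH_k$.

Let $\eta_k(w)$ be the sum of $\eta_u$ over the descendants $u$ of $w$ in wave $k$. For $0\le j\le k\le l$, define
\[
\beta_{k,l}(j)=\sum_{|w|=j}\eta_k(w)\eta_l(w)-D_k\one\{k=l\}.
\]

\begin{lemma}\label{lem:beta}
On survival,
\[
\E\big[\beta_{k,l}(j)^2\mid\cD\big]\le12D_kD_l\Big(\sum_{i=j}^kx_i^2+\one\{k<l\}\frac{\sqrt{D_k}}{Z_{k+1}}\Big).
\]
\end{lemma}

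\begin{proof}
Partition wave $k$ according to the ancestor in wave $j$, and let $q_k$ be the fraction of pairs from Lemma \ref{lem:perm}. Then $q_j=0$. Two distinct nodes of wave $k+1$ share a block if they are siblings, or if their parents are distinct and share a block. The expected number of such ordered pairs, given $\cH_k$, is
\[
\sum_{|v|=k}\xi_v(\xi_v-1)+q_k\sum_{|u|=|v|=k,\ u\ne v}\xi_u\xi_v\le(x_k^2+q_k)\,Z_{k+1}(Z_{k+1}-1).
\]
Hence $\E[q_k\mid\cD]\le\sum_{i=j}^{k-1}x_i^2$. The case $k=l$ now follows from Lemma \ref{lem:perm}(b).

Let $k<l$. Then $\beta_{k,l}(j)=\sum_{|u|=l}\eta_u\,\eta_k(u_j)$, where $u_j$ is the ancestor of $u$ in wave $j$. The coefficients $\eta_k(u_j)$ are $\cH_l$-measurable. By Lemma \ref{lem:perm}(a),
\[
\E\big[\beta_{k,l}(j)^2\mid\cH_l\big]\le2D_l\sum_{|w|=j}\frac{Z_l(w)}{Z_l}\,\eta_k(w)^2 .
\]
The fraction $Z_l(w)/Z_l$ is an $(\cH_l)$-martingale in $l$, and $\eta_k(w)$ is $\cH_{k+1}$-measurable. So $l$ can be replaced by $k+1$ in this fraction after conditioning on $\cH_{k+1}$. Since $Z_{k+1}(w)=m_kZ_k(w)+\eta_k(w)$,
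\[
\E\big[\beta_{k,l}(j)^2\mid\cH_{k+1}\big]\le2D_l\Big(\sum_{|w|=j}\frac{Z_k(w)}{Z_k}\eta_k(w)^2+\frac1{Z_{k+1}}\sum_{|w|=j}\eta_k(w)^3\Big).
\]
Now condition on $\cH_k$. By Lemma \ref{lem:perm}(a), the first sum has mean at most
\[
2D_k\sum_{|w|=j}\big(Z_k(w)/Z_k\big)^2\le2D_k(q_k+1/Z_k)\le2D_k(q_k+x_k^2).
\]
By Lemma \ref{lem:perm}(c), the second sum has mean at most $6D_k^{3/2}$. Taking the expectation given $\cD$ proves the claim.
\end{proof}

\begin{prop}\label{prop:orth}
Fix $0\le\theta<1$, where $\theta=0$ is allowed only under the $L\log L$ condition. Put $\tilde D_l=\sum_{k\le l}\theta^{l-k}D_k$, so that $\tilde D_l=D_l$ when $\theta=0$. A.s.\ there are numbers $\epsilon_K\to0$ such that, for every $K$ and every finitely supported sequence $(\varphi_k)_{k\ge K}$ in $H$,
\[
\bigg|\Var\Big(\sum_{k\ge K}L_k(\varphi_k)\Big)-\sum_{k\ge K}D_k\|\varphi_k\|^2\bigg|\le\epsilon_K\sum_{k\ge K}\tilde D_k\|\varphi_k\|^2 .
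\]
\end{prop}

\begin{proof}
Choose $0<\rho<1$ and $C$ with $\|P^i\varphi\|\le C\rho^i\|\varphi\|$ on $H$. For $k\le l$, polarization of \eqref{eq:varF} gives
\[
\Cov\big(L_k(\varphi),L_l(\psi)\big)-\one\{k=l\}D_k\langle\varphi,\psi\rangle
=\beta_{k,l}(0)\langle P^k\varphi,P^l\psi\rangle+\sum_{j=1}^k\beta_{k,l}(j)\,\cE(P^{k-j}\varphi,P^{l-j}\psi).
\]
For $k=l$, this uses the telescoping identity $\langle\varphi,\psi\rangle=\langle P^k\varphi,P^k\psi\rangle+\sum_{j=1}^k\cE(P^{k-j}\varphi,P^{k-j}\psi)$. The right side of the display is at most $C^2\Delta_{k,l}\|\varphi\|\|\psi\|$ in absolute value, where
\[
\Delta_{k,l}=\Delta_{l,k}=\rho^{l-k}\sum_{j=0}^k\rho^{2(k-j)}|\beta_{k,l}(j)| .
\]
By Cauchy-Schwarz, the inequality in the proposition holds with
\[
\epsilon_K=C^2\Big(\sum_{k,l\ge K}\frac{\Delta_{k,l}^2}{\tilde D_k\tilde D_l}\Big)^{1/2}.
\]
Terms with $D_kD_l=0$ have $\Delta_{k,l}=0$ and are omitted. It is enough to show that the full double sum has a finite expectation given $\cD$, a.s.

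Cauchy-Schwarz and Lemma \ref{lem:beta} give, for $k\le l$,
\[
\frac{\E[\Delta_{k,l}^2\mid\cD]}{\tilde D_k\tilde D_l}\le C'\rho^{2(l-k)}\Big(\sum_{i\le k}\rho^{2(k-i)}x_i^2+\one\{k<l\}\frac{\sqrt{D_k}}{Z_{k+1}}\,\frac{D_l}{\tilde D_l}\Big).
\]
The first part is summable over $k\le l$ by Lemma \ref{lem:x}(a). Since $\sqrt{D_k}/Z_{k+1}\le x_k$, the second part is summable under the $L\log L$ condition, by Lemma \ref{lem:x}(b).

If $\theta>0$, choose $0<\delta\le1/2$ with $\rho\,(2m/\sqrt\theta)^\delta\le1$. Then $D_l/\tilde D_l\le(D_l/\tilde D_l)^{\delta/2}\le(\theta^{k-l}D_l/D_k)^{\delta/2}$. By \eqref{eq:growth},
\[
\rho^{2(l-k)}\frac{\sqrt{D_k}}{Z_{k+1}}\,\frac{D_l}{\tilde D_l}
\le\rho^{2(l-k)}\theta^{-\delta(l-k)/2}\Big(\frac{Z_{l+1}}{Z_{k+1}}\Big)^\delta x_k^{1-\delta}x_l^\delta
\lesssim\rho^{l-k}x_k^{1-\delta}x_l^\delta .
\]
This is summable by Lemma \ref{lem:x}(c).
\end{proof}

\subsection{The early waves}\label{sec:early}

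\begin{lemma}\label{lem:early}
The following hold a.s.
\begin{enumerate}
\item[(a)] If the model is seed-dominated, then $V_h\asymp A_h\asymp\|g_0\|^2\asymp h^{2r-2}(m\ls)^{2h}$.
\item[(b)] If $m\ls^2\ge1$ and the model is not seed-dominated, then $A_h/(n^2h^{2r-2}\ls^{2h})\to\infty$.
\item[(c)] If the model is not seed-dominated, then $\bar g_k^2=o(A_h)$ for each fixed $k$. If $m\ls^2<1$, then in fact $\bar g_k^2=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $Z_k\asymp m^k$ and $m\ls=m^{1/p}$. Fact \ref{fact:lln}(c) with $U_v=\xi_v$ gives $\sum_kx_k^2\ls^{-2k}<\infty$. So \eqref{eq:order} and Lemma \ref{lem:weights}(b) give the orders of $A_h$ and $\|g_0\|^2$. Clearly $V_h\ge\|g_0\|^2$. Conversely,
\begin{equation}\label{eq:dom}
\|G_w\|\le W_w^*\sum_{i\le h-|w|}m^i\|P^iy\|\lesssim W_w^*\,h^{r-1}(m\ls)^{h-|w|}.
\end{equation}
Insert this in \eqref{eq:G} and apply Fact \ref{fact:lln}(c) with $U_v=W_v^*$.

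(b) By \eqref{eq:order} and Fatou's lemma, it suffices to show that $\sum_kx_k^2\ls^{-2k}=\infty$. If $m\ls^2=1$, then $x_k^2\ge1/Z_k\gtrsim m^{-k}=\ls^{2k}$. If $m\ls^2>1$, then $\E\xi^p=\infty$. Fact \ref{fact:lln}(b) and $n_k\lesssim m^k$ then give, for infinitely many $k$,
\[
x_k\gtrsim n_k^{1/p-1}\gtrsim m^{k(1/p-1)}=\ls^k .
\]

(c) If $m\ls^2<1$, use Lemma \ref{lem:weights}(a) with $a<\sqrt m$, together with $A_h\gtrsim n$. Otherwise, combine (b) with Lemma \ref{lem:weights}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The seed-dominated case is Lemma \ref{lem:early}(a). Suppose that the model is not seed-dominated, and put $\varphi_k=Pg_{k+1}$ for $k<h$. Work on the event that Proposition \ref{prop:orth} holds for all admissible rational $\theta$. The first step is to find $\theta$ and $K_0$ such that
\begin{equation}\label{eq:smooth}
\sum_{l=K_0}^{h-1}\tilde D_l\|\varphi_l\|^2\le3A_h\quad\text{for all large }h.
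\end{equation}
Under the $L\log L$ condition, take $\theta=0$ and $K_0=0$. Otherwise $y$ is not resonant. Take $K_0$ and $C_0$ from Lemma \ref{lem:weights}(c), and a rational $0<\theta<1$ with $\theta C_0^2\le1/2$. Exchanging the order of summation bounds the left side of \eqref{eq:smooth} by
\[
2\sum_{k=K_0}^{h-1}D_k\|\varphi_k\|^2+2\|\varphi_{K_0}\|^2\sum_{k<K_0}D_k .
\]
This is at most $2A_h+o(A_h)$, by Lemma \ref{lem:early}(c).

Now fix $K\ge K_0$. By Lemma \ref{lem:early}(c), both $\Var(\sum_{k<K}L_k(\varphi_k))$ and $\sum_{k<K}D_k\|\varphi_k\|^2$ are $o(A_h)$. By Proposition \ref{prop:orth} and \eqref{eq:smooth}, the variance of $\sum_{K\le k<h}L_k(\varphi_k)$ is within $3\epsilon_KA_h$ of $\sum_{K\le k<h}D_k\|\varphi_k\|^2$. The covariance of the two parts is then $o(A_h)$ by Cauchy-Schwarz. Proposition \ref{prop:exact} gives $\limsup_h|V_h/A_h-1|\le3\epsilon_K$. Let $K\to\infty$.
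\end{proof}

\section{Proofs of the results in Section \ref{sec:critical}}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
(i) The $L\log L$ condition holds, so $n\asymp m^h$ and $V_h\asymp A_h$. If $m\ls^2\le1$, then $R_k^2\asymp Z_k\asymp m^k$ by Fact \ref{fact:lln}(a). When $m\ls^2<1$, Lemma \ref{lem:weights}(a) with $a<\sqrt m$ gives $A_h\lesssim\sum_km^ka^{2(h-k)}\lesssim n$, and Lemma \ref{lem:lower}(a) gives the reverse bound. When $m\ls^2=1$, we have $x_k^2\asymp m^{-k}$, so \eqref{eq:order} gives
\[
A_h\asymp n\sum_{k<h}(h-k)^{2r-2}\asymp nh^{2r-1}.
\]
When $m\ls^2>1$, use Lemma \ref{lem:early}(a) and $\ls^{2h}\asymp n^{-\alpha}$.

(ii) If $m\ls^2<1$, then $\E\xi^2=\infty$. Lemma \ref{lem:lower}(b) and Fact \ref{fact:lln}(a) give $DE_h\gtrsim R_{h-1}^2/Z_{h-1}\to\infty$.

Next suppose that the $L\log L$ condition holds, so that $n\asymp m^h$ and $V_h\sim A_h$. If $m\ls^2=1$, then $m^kx_k^2\to\infty$ by Fact \ref{fact:lln}(a), and \eqref{eq:order} gives $A_h/(nh^{2r-1})\to\infty$. If $m\ls^2>1$, the claim is Lemma \ref{lem:early}(b).

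Finally, if the $L\log L$ condition fails, then $\E\xi^q=\infty$ for every $q>1$. Take $1<q<p$. By Lemma \ref{lem:lower}(b) and Fact \ref{fact:lln}(b), $DE_h\gtrsim n^{2/q-1}$ for infinitely many $h$, while $\Phi(n)=n^{2/p-1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By orthogonality, $A_h=\sum_\ell c_\ell A_h(\lambda_\ell)$, where $A_h(\lambda)$ is the expression in \eqref{eq:eigen}. In (i) and (ii), $V_h\sim A_h$, and Fact \ref{fact:lln}(a) gives
\[
\frac{(1-\lambda^2)Z_k+\lambda^2D_{k-1}}{Z_k}\to1-\lambda^2+\frac{\lambda^2\sigma^2}{m}=\frac{1-\lambda}{1+\lambda}\,\kappa(\lambda).
\]

Let $m\lambda^2<1$. For fixed $j$, $s_{h-j}\to\sum_{i\le j}(m\lambda)^i$. Moreover, $|s_{h-j}|\lesssim a^j$ for some $a<\sqrt m$. By dominated convergence,
\[
\frac1n\sum_{k=1}^hZ_ks_k^2\to\Big(1-\frac1m\Big)\sum_{j\ge0}m^{-j}\Big(\sum_{i\le j}(m\lambda)^i\Big)^2=\sum_{i,i'\ge0}\frac{(m\lambda)^{i+i'}}{m^{\max(i,i')}}=\frac{1+\lambda}{(1-\lambda)(1-m\lambda^2)}.
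\]
Since $s_0^2=o(n)$, it follows that $A_h(\lambda)/n\to\kappa(\lambda)/(1-m\lambda^2)$. This proves (i).

Let $m\lambda^2=1$, so that $1/(m\lambda)=\lambda$. By \eqref{eq:large} and $Z_k\sim Wm^k$, the ratio $Z_ks_k^2/Z_h$ is bounded, and it tends to $(1-\lambda)^{-2}$ as both $k$ and $h-k$ tend to infinity. Also $Z_h/n\to1-\lambda^2$. Averaging over $k$ gives $A_h(\lambda)/(nh)\to\kappa(\lambda)$. The smaller eigenvalues contribute $O(n)$ to $A_h$, which proves (ii).

For (iii), put $S_w(\lambda)=\sum_{k=|w|}^hZ_k(w)\lambda^{k-|w|}$. Equation \eqref{eq:G} reads
\[
V_h=\sum_\ell c_\ell\Big[S_0(\lambda_\ell)^2+(1-\lambda_\ell^2)\sum_{0<|w|\le h}S_w(\lambda_\ell)^2\Big].
\]
For fixed $w$, the ratio $S_w(\lambda)^2/(m\ls)^{2(h-|w|)}$ tends to $W_w^2\,(m\lambda)^2/(m\lambda-1)^2$ if $|\lambda|=\ls$, and to $0$ if $|\lambda|<\ls$. As in \eqref{eq:dom}, it is at most $C(W_w^*)^2$. Fact \ref{fact:lln}(c) justifies passing to the limit in the sum over $w$, and shows that the limit is finite. To finish, use $n\sim Wm^{h+1}/(m-1)$ and $m^{-\alpha h}=\ls^{2h}$.
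\end{proof}

\section{Proofs of the results in Section \ref{sec:heavy}}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
For the upper bound, the case $\gamma=1$ follows from $DE_h\le n$. If $\gamma>1$, then Theorem \ref{thm:var} applies. Take $1<q<\min(p,\gamma)$. By Fact \ref{fact:lln}(a), $R_k\le(\sum_{|v|=k}\xi_v^q)^{1/q}\lesssim m^{k/q}$. Since $m^{1/q}>\max(1,m\ls)$, Lemma \ref{lem:weights}(a) gives $\|g_k\|\lesssim m^{(h-k)/q}$. By \eqref{eq:RD}, $A_h\lesssim h\,m^{2h/q}$. Let $q\uparrow\min(p,\gamma)$.

For the lower bound, Lemma \ref{lem:lower}(a) gives $DE_h\gtrsim1$. If $m\ls^2>1$, then $V_h\ge\|g_0\|^2\gtrsim n^2\ls^{2h}=n^{2-\alpha+o(1)}$. So $\liminf_h\log DE_h/\log n\ge2/p-1$, which settles the case $\gamma\ge p$. For $q>\gamma$, Lemma \ref{lem:lower}(b) and Fact \ref{fact:lln}(b) give $V_h\gtrsim n^{2/q}$ for infinitely many $h$. Let $q\downarrow\gamma$.

Finally, suppose that $\log\pr(\xi>t)/\log t\to-\gamma$ with $\gamma<p$. Take $1<a<m$ and $q>\gamma$, and use the array from the proof of Lemma \ref{lem:x}. The probabilities
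\[
\pr\Big(\max_{i\le a^k}\xi_{k,i}\le a^{k/q}\Big)\le\exp\big\{-\lfloor a^k\rfloor\,\pr(\xi>a^{k/q})\big\}
\]
are summable in $k$, and $Z_k\ge a^k$ for large $k$. So $R_k\ge a^{k/q}$ for all large $k$. Apply Lemma \ref{lem:lower}(b), and let $a\uparrow m$ and $q\downarrow\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The hypotheses imply $\gamma<p$ and the $L\log L$ condition. So $V_h\sim A_h$ and $n\asymp m^h$. The function $b$ is regularly varying with index $1/\gamma$. Fix $\max(1,m\ls)<a<a_1<m^{1/\gamma}$. By Lemma \ref{lem:weights}(a), $B_h\lesssim h\max(m,a^2)^h=o(b(n)^2)$. It remains to study
\[
A_h-B_h=\sum_{j=0}^{h-1}D_{h-1-j}\|Pg_{h-j}\|^2 .
\]

Given waves $0,\dots,k$, the variable $R_k^2$ is a sum of $Z_k$ independent copies of $\xi^2$. By the stable limit theorem \citep[Section XIII.6]{feller}, the conditional law of $R_k^2/b(Z_k)^2$ tends to that of $\Sigma$ as $Z_k\to\infty$. Also $R_k^2-D_k=o(b(Z_k)^2)$ by \eqref{eq:RD}, and the events $\{Z_k>0\}$ decrease to survival. Conditioning on one wave at a time therefore shows that, for fixed $J$, the variables $D_{h-1-j}/b(Z_{h-1-j})^2$ with $j<J$ converge jointly to independent copies $\Sigma_j$ of $\Sigma$. Moreover, a.s.,
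\[
g_{h-j}\to y_j\qquad\text{and}\qquad \frac{b(Z_{h-1-j})}{b(n)}\to\big((m-1)m^{-j-2}\big)^{1/\gamma}.
\]

For the terms $j\ge J$, choose $\gamma'>\gamma$ with $a_1^{\gamma'}<m$. Two standard consequences of regular variation are needed \citep[Sections 1.5 and 1.6]{bgt}. Karamata's theorem gives $\E\min(1,\xi^2/t^2)\le C\,\pr(\xi>t)$ for $t>0$. Potter's bound gives $\pr(\xi>t/s)\le Cs^{\gamma'}\pr(\xi>t)$ for $s\ge1$ and large $t$. Hence
\[
\pr\big(R_{h-1-j}>b(m^h)a_1^{-j}\big)\le Cm^{h-j}\,\pr\big(\xi>b(m^h)a_1^{-j}\big)\le C'(a_1^{\gamma'}/m)^j .
\]
Outside an event of probability $O((a_1^{\gamma'}/m)^J)$, the terms $j\ge J$ thus add up to at most $C''(a/a_1)^{2J}b(n)^2$. Here $C''$ is an a.s.\ finite variable that does not depend on $h$ or $J$. Letting $J\to\infty$,
\[
\frac{V_h}{b(n)^2}\ \xrightarrow{\ d\ }\ \sum_{j\ge0}\|Py_j\|^2\big((m-1)m^{-j-2}\big)^{2/\gamma}\,\Sigma_j .
\]
The Laplace transform of this series is that of the limit in the theorem.
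\end{proof}

\section{Proof of Proposition \ref{prop:seed}}

The terms of \eqref{eq:mart} are orthogonal under every seed distribution. So
\[
n^2\E_\nu\hat\mu_h^2=\nu(G_0^2)+\sum_{0<|w|\le h}\nu P^{|w|-1}\big(P(G_w^2)-(PG_w)^2\big).
\]
The function $P(G_w^2)-(PG_w)^2$ is nonnegative and has $\pi$-mean $\cE(G_w)$. The density $\nu P^k/\pi$ is at most $1/\min_i\pi_i$, and it tends to one uniformly. Comparison with \eqref{eq:G} gives $n^2\E_\nu\hat\mu_h^2\lesssim V_h$. It also shows that, for each $\epsilon>0$, there is a $K\ge1$ such that every term with $|w|\ge K$ is within a factor $1\pm\epsilon$ of $\cE(G_w)$.

Suppose that the model is not seed-dominated. For fixed $w$, $\|G_w\|\le Z_{|w|}\bar g_{|w|}$, and the square of this bound is $o(V_h)$. Indeed, if $m\ls^2<1$, this follows from Lemmas \ref{lem:early}(c) and \ref{lem:lower}(a). If $m\ls^2\ge1$, then $y$ is not resonant, and it follows from Lemma \ref{lem:early}(c) and Theorem \ref{thm:var}. So the finitely many terms with $|w|<K$ are negligible, and the ratio tends to one.

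Suppose that the model is seed-dominated, and take $\epsilon=1/2$. By convexity of $\cE$,
\[
n^2\E_\nu\hat\mu_h^2\ge\frac12\sum_{k=K}^hZ_k\,\cE(g_k).
\]
For fixed $K'>K$, summing \eqref{eq:rec} gives
\[
\sum_{k=K+1}^{K'}Z_k^2\,\cE(g_k)=Z_{K'}^2\|g_{K'}\|^2-Z_K^2\|g_K\|^2+o(\|g_0\|^2).
\]
By Lemma \ref{lem:weights}(b), for each fixed $k$ and all large $h$, the ratio $Z_k\|g_k\|/\|g_0\|$ lies between $c\ls^{-k}$ and $C\ls^{-k}$, where $c$ and $C$ do not depend on $k$. So, for a large enough fixed $K'$, the right side is $\gtrsim\|g_0\|^2$. Lemma \ref{lem:early}(a) gives $\|g_0\|^2\asymp V_h$, which completes the proof. \qed

\end{document}
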